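\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\kF}{\kappa^{\mathrm F}}
\newcommand{\kB}{\kappa^{\mathrm B}}
\newcommand{\kC}{\kappa^{\mathrm C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{\bf The price of Bayesian model selection consistency in nonparametric regression with dependent covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article, we determine how much estimation accuracy must be given up for model selection consistency in nonparametric regression with dependent covariates. The design density is unknown, bounded below and $\gamma$-H\"older, and the noise variance is unknown. Among procedures that consistently select the active covariates of every H\"older regression function, the best rate for $\beta$-smooth functions of $d+1$ covariates is $n^{-\beta/(2\beta+d+1)}+n^{-\kappa}$ up to a factor $n^{o(1)}$, where $\kappa=\min(1/2,2\gamma/d)$. Consistency and adaptation are therefore compatible exactly when $\gamma\ge d/4$, and an explicit two-scale prior then achieves both. When $\gamma<d/4$, the best exponent over all posterior distributions, with data-independent priors of bounded support, is $\kappa=\gamma/(d-2\gamma)$. Thus every such consistent posterior is polynomially slower than a frequentist procedure that has no additional information. Under the usual prior concentration and sieve conditions, the best exponent falls to $\min(1/2,\gamma/d)$. As an application, we show that the standard adaptive Gaussian process prior is inconsistent for variable selection when $\gamma<d/2$, whatever finite smoothness is assumed for the truth.
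\end{abstract}

\section{Introduction}

A posterior distribution over a collection of models is usually asked to do two things. It should concentrate on the smallest model containing the truth, and it should estimate the parameter about as well as if that model were known. The first property is model selection consistency. The second is expressed by an oracle inequality or an adaptive contraction rate. We ask when one procedure can have both, and what is lost when it cannot. We study this question for variable selection in nonparametric regression.

In the frequentist literature, it is known that a consistent selector cannot be exactly minimax \cite{Yang05,LP08}. In regular parametric models the loss is at most logarithmic, as BIC shows. Conditions for consistent nonparametric variable selection are given in \cite{CD12}. With dependent covariates, the problem is related to conditional independence testing. That problem is hard without smoothness assumptions \cite{SP20,Suth26}, and rates of testing under smoothness assumptions are obtained in \cite{NBW21,LKSS24}. These results concern the errors of a test or a selector. They do not determine how accurately a consistent selector can estimate.

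In the Bayesian literature, rescaled Gaussian process (GP) priors are known to adapt to smoothness and sparsity \cite{vdVvZ09,YT15}, and Bayes factors between nonparametric models were studied in \cite{GLV08}. Yang and Pati \cite{YP17} gave general conditions for model selection consistency, as well as oracle inequalities, for both regular and fractional posteriors. Their application to GP regression assumes independent covariates, and truncates the prior at a level depending on the true smoothness. Jiang and Tokdar \cite{JT21} obtained consistency and adaptation with one prior. They assume that the truth is no smoother than a given order, and that the covariates are independent and Gaussian, which they regard as a technical convenience. A recent survey is \cite{Cai26}.

We show that dependence among the covariates creates a real obstruction, and we compute its size. Let the design density be $\gamma$-H\"older. For each of three classes of procedures, the best rate that a consistent member can have over $\beta$-smooth functions of $d+1$ covariates is $n^{-\beta/(2\beta+d+1)}+n^{-\kappa}$, up to a factor $n^{o(1)}$, with $\kappa$ as follows.
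\begin{center}
\begin{tabular}{lcc}
\hline
Class of procedures & $\kappa=1/2$ exactly when & otherwise $\kappa$ equals\\
\hline
All procedures (Theorem~\ref{thm:all}) & $\gamma\ge d/4$ & $2\gamma/d$\\
Posteriors, any prior of bounded support (Theorem~\ref{thm:bayes}) & $\gamma\ge d/4$ & $\gamma/(d-2\gamma)$\\
Posteriors under the classical conditions (Theorem~\ref{thm:classical}) & $\gamma\ge d/2$ & $\gamma/d$\\
\hline
\end{tabular}
\end{center}
In the last row, the lower bound concerns the rate in the prior concentration condition, which is the rate that the usual oracle inequalities deliver. For a Lipschitz design and $d=8$, the three exponents are $1/4$, $1/6$ and $1/8$.

The obstruction arises as follows. A component of the regression function that is too fine to be estimated behaves like noise. If the conditional law of an inactive covariate oscillates in step with that component, then the inactive covariate predicts part of this noise. The only evidence that the effect is spurious comes from the few pairs of nearly coincident design points. A test can act on those pairs as soon as they are significant. A posterior needs many more of them, because one observation changes the log posterior odds by at most $n^{o(1)}$.

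The gap between the first two rows recalls the examples of Robins and Ritov \cite{RR97} and of Ritov, Bickel, Gamst and Kleijn \cite{RBGK14}. In their sampling and partial linear examples, the frequentist uses side information about the design, which a strict Bayesian must ignore. Here neither party has side information. The prior may also be tailored to the sample size, the design class and the loss.

Several of our tools are borrowed. Perturbing the design and the regression function by a common random field goes back to \cite{RR97,RTLV09,RBGK14}. Baire category was used for Bayesian inconsistency in \cite{Fre65}. The stability of a posterior under a change of a few observations is familiar in differential privacy \cite{DNZMR17}, and sums of powers of prior masses were used in \cite{Wal04}. Estimating the error of a pilot estimator by a $U$-statistic follows \cite{RvdV06}. Priors with two scales appear in applied work such as \cite{BJ12}.

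In \S\ref{sec:prob} we formulate the problem and state the conditions on priors. The three theorems are in \S\ref{sec:bayes}--\ref{sec:all}, and the application to GP regression is in \S\ref{sec:gp}. Proofs are given in \S\ref{sec:proofs}, with the concentration bounds deferred to Appendix~\ref{app:conc}.

\subsection{Notations}

Let $[p]=\{1,\dots,p\}$, and let $x_I$ be the subvector of $x$ indexed by $I$. We write $|\cdot|$ for cardinality and for the Euclidean norm, and $\|\cdot\|_F$ for the Frobenius norm. The norms $\|\cdot\|_2$, $\|\cdot\|_Q$ and $\|\cdot\|_n$ are the $L_2$ norms under Lebesgue measure on the unit cube, the design law $Q$, and the empirical design law. The inner product of $L_2(Q)$ is $\langle\cdot,\cdot\rangle_Q$. The vector of values of $g$ at the design points is $g(X)$. Let $\lfloor\beta\rfloor$ be the largest integer strictly below $\beta$. Then $\|f\|_{C^\beta}$ is the maximum of the sup-norms of the derivatives of order at most $\lfloor\beta\rfloor$ and the $(\beta-\lfloor\beta\rfloor)$-H\"older constants of those of order $\lfloor\beta\rfloor$. Covering numbers are denoted by $N(\varepsilon,\mathcal F,\|\cdot\|)$. The constants $C$, and those implied by $\lesssim$, do not depend on $n$.

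\section{Background and problem formulation}\label{sec:prob}

The data $D_n$ consist of $n$ independent pairs $(X_i,Y_i)$ with
\[
Y_i=f^*(X_i)+\sigma^*\epsilon_i,\qquad \epsilon_i\sim N(0,1)\ \text{independent of }X_i,\qquad \sigma^*\in[1,2].
\]
The vector $X_i$ consists of the first $p$ coordinates of a draw from a law $Q$ on $[0,1]^{\mathbb N}$. All of $f^*$, $\sigma^*$ and $Q$ are unknown. Let $I^*\subset[p]$ be the smallest set of covariates on which $f^*$ depends. As in \cite{YP17}, a fixed bound $d_0\ge2$ on $|I^*|$ is given. The dimension $p\ge d_0$ may be fixed or may grow, subject to
\[
\ell:=\log(np)=n^{o(1)}.
\]

\paragraph{Assumption D (Dependent design):} For every $J$ with $|J|\le 2d_0$, the coordinates in $J$ have a joint density $q_J$ with $q_J\ge1/L$ and $\|q_J\|_{C^\gamma}\le L$. Here $\gamma>0$ and $L>1$ are fixed. The class of such laws is denoted by $\cQ_\gamma$.

\medskip
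A \emph{procedure} is a sequence of possibly randomized maps $D_n\mapsto(\hat I,\hat f)$, where $\hat f$ is a function of $x_{\hat I}$. The loss is $d_n(f,g)=\|f-g\|_Q+\|f-g\|_n$. Let $\cH(\beta,s,R)$ be the set of functions of at most $s$ of the $p$ covariates with $\|f\|_{C^\beta}\le R$.

\paragraph{Definition:} A procedure is \emph{selection consistent} if $\bbP(\hat I=I^*)\to1$ for every fixed $Q\in\cQ_\gamma$, every $\sigma^*\in[1,2]$, and every fixed $f^*$ that is H\"older of some positive order and has $1\le|I^*|\le d_0$. It \emph{has rate $\varepsilon_n$ at $(\beta,s)$} if, for every $R>0$,
\[
\sup\big\{\bbP\big(d_n(\hat f,f^*)>\varepsilon_n\big):\ f^*\in\cH(\beta,s,R),\ Q\in\cQ_\gamma,\ \sigma^*\in[1,2]\big\}\to0 .
\]
No procedure has rate $n^{-a}$ at $(\beta,s)$ with $a>\beta/(2\beta+s)$ \cite{Stone82}. For $d\ge1$ define
\[
\kF_d=\min\Big(\frac12,\frac{2\gamma}{d}\Big),\qquad
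\kB_d=\begin{cases}\gamma/(d-2\gamma),&\gamma<d/4,\\ 1/2,&\gamma\ge d/4,\end{cases}\qquad
\kC_d=\min\Big(\frac12,\frac{\gamma}{d}\Big),
\]
and set all three equal to $1/2$ for $d=0$. Each sequence is nonincreasing in $d$.

\subsection{Posterior distributions and conditions on the prior}

A prior $\Pi$ is a law on triples $(I,f,\sigma)$ in which $f$ is a function of $x_I$. It may depend on $n$, $p$ and $\cQ_\gamma$, but not on the data. For a fixed $\alpha\in(0,1]$, let
\[
\Pi_\alpha(\mathcal A\,|\,D_n)\propto\int_{\mathcal A}L_n(f,\sigma)^\alpha\,d\Pi,\qquad L_n(f,\sigma)=\sigma^{-n}\exp\Big\{-\frac{|Y-f(X)|^2}{2\sigma^2}\Big\}.
\]
This is the regular posterior when $\alpha=1$, and a fractional posterior otherwise. Adding an independent prior on $Q$ would not change it. We identify a posterior with the procedure that draws $(\hat I,\hat f)$ from it. The definition above then gives the usual notions of Bayesian model selection consistency and posterior contraction.

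\paragraph{Assumption A (Bounded support):} For a constant $B\ge1$ and a sequence $B_n=n^{o(1)}$, the prior is supported on $\{\|f\|_\infty\le B_n,\ 1/B\le\sigma\le B\}$.

\medskip
This is the only condition on the prior in Theorem~\ref{thm:bayes}. Theorem~\ref{thm:classical} instead uses the next two conditions, stated for a given $d<d_0$.

\paragraph{Assumption B1 (Prior concentration with exponent $a$):} For any two $C^\infty$ functions $f_0,\varphi$ of $x_{[d+1]}$ and all large $n$,
\[
\inf_{0\le\theta\le1}\Pi\big(\|f-f_0-\theta\varphi\|_2\le n^{-a}\big)\ge\exp(-n^{1-2a}).
\]

\paragraph{Assumption B2 (Sieve sequence condition):} There is a sequence $c_n=n^{o(1)}$ such that, for each $E\in[1,2n^2]$, some set $\mathcal F$ of functions of $x_{[d]}$ satisfies
\[
\Pi(I=[d],\,f\notin\mathcal F)\le e^{-E}\qquad\text{and}\qquad \log N(n^{-2},\mathcal F,\|\cdot\|_\infty)\le c_nE .
\]

These are versions of the classical conditions for posterior contraction \cite{GGV00}. Assumption B1 bounds the local Bayesian complexity of \cite{YP17} at smooth functions. Assumption B2 corresponds to their Assumption A3$'$, with a finer covering radius and a more generous entropy bound. For fractional posteriors, prior concentration alone gives an oracle inequality \cite{BPY19,YP17}.

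\section{Optimal rates under model selection consistency}

Each theorem below consists of a lower bound and a matching construction. Throughout, $1\le d<d_0$. The constructions use $n$, $p$, $d_0$ and $\gamma$, but not $\beta$, $R$, $L$, $\sigma^*$ or $|I^*|$.

\subsection{Bayesian procedures with arbitrary priors}\label{sec:bayes}

We first describe the prior that turns out to be optimal. Let $\lambda=\ell^{A}$, where $A$ is a sufficiently large constant depending only on $d_0$. Put $r=\lceil\log n\rceil$ and $\nu=(d_0r+1)^{2d_0}$. Let $j_0$ be the least integer with $2^{j_0\min(\gamma,1)}\ge\lambda^{3d_0}$.

For $1\le|I|\le d_0$, divide $[0,1]^I$ into $k_{I,j}=2^{j|I|}$ dyadic cubes of side $2^{-j}$. Let $V_{I,j}$ be the space of functions of $x_I$ that are, on each cube, polynomials of degree at most $(d_0+1-|I|)r$ in each coordinate. Let $\{\psi_a\}$ be a Lebesgue-orthonormal basis of $V_{I,j}$ consisting of tensor Legendre polynomials on the cubes, and put $K_{I,j}(x,x')=\sum_a\psi_a(x)\psi_a(x')$. Then
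\begin{equation}\label{eq:kernel}
\dim V_{I,j}\le\nu k_{I,j},\qquad |K_{I,j}(x,x')|\le\nu k_{I,j}\,\ind\{x_I,x_I'\text{ lie in the same cube}\}.
\end{equation}
Let $\cM$ be the set of indices $m=(I,j,l,u)$, with $1\le|I|\le d_0$ and integers $l\ge j\ge j_0$ and $u\ge0$, such that
\begin{equation}\label{eq:index}
k_{I,j}\le n/\lambda,\qquad k_{I,l}\le n^2,\qquad \chi_m:=\frac{u}{n\sqrt{k_{I,l}}}\le\frac1{\lambda^{|I|}(n+k_{I,l})}.
\end{equation}
Note that $\log|\cM|\lesssim\ell$ and that $\tau_m^2:=\nu k_{I,l}\chi_m\le\nu/\lambda$. With $\kappa=\kB$, define
\begin{equation}\label{eq:pen}
\pen(m)=\lambda\big\{(1+\ind\{u>0\})\,k_{I,j}+u^2\big\}+P_{|I|},\qquad P_s=s\,\lambda^{2d_0}\,n^{1-2\kappa_{s-1}}.
\end{equation}

\paragraph{Two-scale prior:} Draw $m\in\cM$ with probability proportional to $e^{-\pen(m)}$. Given $m$, draw independently $v$ uniformly from $[1,4]$, $g$ uniformly from $\{g\in V_{I,j}:\|g\|_\infty\le\nu\}$, and
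\[
w(x)=\chi_m^{1/2}\sum_a\xi_a\psi_a(x)+\big\{\tau_m^2-\chi_mK_{I,l}(x,x)\big\}^{1/2}\,\xi'_{c(x)} .
\]
Here $\{\psi_a\}$ is the basis of $V_{I,l}$, and the $\xi$'s and $\xi'$'s are independent standard normals. The label $c(x)$ is the dyadic cube of side $2^{-\lceil\log_2(pn^3)\rceil}$ that contains $x_I$; we call these the tiny cubes. Set $f=g+w$ and $\sigma^2=v-\tau_m^2$. Finally, condition the joint law on $\|f\|_\infty\le\lambda$.

\medskip
The component $w$ has constant variance, and this variance is subtracted from that of the noise. Hence, before the final conditioning, $w$ does not change the law of any single response. It allows the true model to gain likelihood from correlations between nearby residuals, at resolutions where the function itself cannot be estimated.

\begin{theorem}[Optimal rate for posterior distributions]\label{thm:bayes}
\leavevmode
\begin{enumerate}
\item (Lower bound). Let the prior satisfy Assumption A, and let $\alpha\in(0,1]$. If the posterior is selection consistent, then it does not have rate $n^{-a}$ at $(\beta,d+1)$ for any $a>\kB_d$ and any $\beta>0$.
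\item (Attainment). The regular posterior under the two-scale prior is selection consistent. For a constant $C$, it has rate $\ell^C\big(n^{-\beta/(2\beta+s)}+n^{-\kB_{s-1}}\big)$ at $(\beta,s)$ for all $\beta>0$ and $1\le s\le d_0$.
\end{enumerate}
\end{theorem}

The two-scale prior satisfies Assumption A, so the two parts match. If $\gamma\ge(d_0-1)/4$, this one posterior is selection consistent at every H\"older truth and adaptive up to logarithms, under every design in $\cQ_\gamma$. The logarithmic tuning is chosen to keep the proof short, and is not intended for practical use.

\subsection{Bayesian procedures under the classical conditions}

Here we consider priors that fix $\sigma=1$, which corresponds to the known variance setting of \cite{YP17,JT21}. The \emph{one-scale prior} is the following simplification of the two-scale prior. Keep only the indices with $u=0$ and $l=j$, so that $f=g$. Take $\kappa=\kC$ in \eqref{eq:pen}, and set $\sigma=1$.

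\begin{theorem}[Optimal rate under prior concentration and sieve conditions]\label{thm:classical}
\leavevmode
\begin{enumerate}
\item (Lower bound). Let $\gamma<d/2$ and $\beta_0>0$. Suppose that the prior fixes $\sigma=1$ and satisfies Assumption B1 with some $a>(\beta_0+\gamma)/(2\beta_0+d)$. Suppose also that either $\alpha<1$, or $\alpha=1$ and Assumption B2 holds. Then there are a fixed $f^*\in C^{\beta_0}$ with $I^*=[d]$ and a fixed $Q\in\cQ_\gamma$ such that, for $\sigma^*=1$,
\[
\liminf_{n\to\infty}\bbE\big[\Pi_\alpha(I=I^*\,|\,D_n)\big]=0 .
\]
\item (Attainment). The one-scale prior satisfies Assumption B2, and Assumption B1 for every $a<\kC_d$. For each $\alpha\in(0,1]$ its posterior is selection consistent, and has rate $\ell^C\big(n^{-\beta/(2\beta+s)}+n^{-\kC_{s-1}}\big)$ at $(\beta,s)$ for all $\beta>0$ and $1\le s\le d_0$.
\end{enumerate}
\end{theorem}

Letting $\beta_0\to0$ in Part 1 shows that selection consistency forces $a\le\gamma/d$. Thus, for $\gamma<d/2$, the conditions used to prove adaptation themselves imply inconsistent selection. For $d/4\le\gamma<d/2$, Theorem~\ref{thm:bayes} shows that this failure can be avoided within the Bayesian framework.

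\subsection{Comparison with arbitrary procedures}\label{sec:all}

\begin{theorem}[Optimal rate for arbitrary procedures]\label{thm:all}
\leavevmode
\begin{enumerate}
\item (Lower bound). No selection consistent procedure has rate $n^{-a}$ at $(\beta,d+1)$ for any $a>\kF_d$ and any $\beta>0$.
\item (Attainment). There is a selection consistent procedure that has rate $\ell^C\big(n^{-\beta/(2\beta+s)}+n^{-\kF_{s-1}}\big)$ at $(\beta,s)$ for all $\beta>0$ and $1\le s\le d_0$.
\end{enumerate}
\end{theorem}

If $\gamma<d/4$, then $\kB_d<\kF_d$. For every $\beta$ with $\beta/(2\beta+d+1)>\kB_d$, the procedure in Part 2 is then polynomially faster than every selection consistent posterior satisfying Assumption A.

The proofs of all three lower bounds locate the slow rate at a $C^\infty$ design, along a line segment of $C^\infty$ regression functions. The cost of consistency under rough designs is therefore paid even when the actual design is smooth. The lower bounds in Theorems~\ref{thm:bayes} and~\ref{thm:all} use the fact that $\sigma^*$ is unknown. We do not determine these two exponents for known variance.

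\subsection{Application to high dimensional Gaussian process regression}\label{sec:gp}

Consider the adaptive GP variable selection prior
\begin{equation}\label{eq:gp}
\pi_I\propto p^{-|I|}(1-p^{-1})^{p-|I|}\,\ind\{1\le|I|\le d_0\},\qquad
f\,|\,I,\mathsf A\sim\mathrm{GP}\big(0,\,e^{-\mathsf A^2|x_I-x_I'|^2}\big),
\end{equation}
where $\mathsf A^{|I|}$ has a fixed Gamma distribution and $\sigma=1$. It combines the model weights used in \cite{YT15,YP17} with the rescaled process of \cite{vdVvZ09}.

\begin{corollary}[Inconsistency of adaptive GP variable selection]\label{cor:gp}
Let $\gamma<d/2$, $\alpha\in(0,1]$ and $\sigma^*=1$. For every $\beta_0>0$, there are $f^*\in C^{\beta_0}$ with $I^*=[d]$ and $Q\in\cQ_\gamma$ such that, under the prior \eqref{eq:gp},
\[
\liminf_{n\to\infty}\bbE\big[\Pi_\alpha(I=I^*\,|\,D_n)\big]=0.
\]
\end{corollary}

This happens already with $p=4$, three active covariates and a Lipschitz design density. Since $L>1$ is arbitrary, that density can be taken uniformly as close to one as desired. Consequently, independence of the covariates cannot simply be replaced by upper and lower bounds on their density. We make no claim about the prior \eqref{eq:gp} when $\gamma\ge d/2$.

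\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:bayes}, Part 1}\label{sec:lower}

We begin with two lemmas that serve all three lower bounds. Put $S=[d]$, and write $x=x_S$ and $t=x_{d+1}$. We use designs in which $(x,t)$ has a density $q$, and the other covariates are uniform and independent of everything else.

Fix $\beta_0>0$. Let $\mathbb B$ be the closure, in $C^{\beta_0}([0,1]^d)\times C^\gamma([0,1]^{d+1})$, of the $C^\infty$ pairs $(f,q)$ with $\int q=1$. Let $\cO\subset\mathbb B$ be the nonempty open subset where $f$ depends on all $d$ coordinates, $\min q>1/L$ and $\|q\|_{C^\gamma}<L$. The resulting designs belong to $\cQ_\gamma$. Let $\bbP_{f,q}$ be the law of the data with $\sigma^*=1$.

\begin{lemma}\label{lem:baire}
Suppose that $\liminf_n\bbP_{f,q}(\hat I=S)>0$ for every $(f,q)\in\cO$. Then there are $c_0>0$, $n_0$ and a $C^\infty$ pair $(f_0,q_0)\in\cO$ such that $\bbP_{f,q}(\hat I=S)\ge c_0$ for all $n\ge n_0$ and all $(f,q)$ in a fixed neighborhood of $(f_0,q_0)$. For a selection consistent procedure one may take $c_0=3/4$.
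\end{lemma}

\begin{proof}
For each $n$, the map $(f,q)\mapsto\bbP_{f,q}$ is continuous in total variation. Hence the sets
\[
\{(f,q)\in\cO:\ \bbP_{f,q}(\hat I=S)\ge1/n_0\text{ for all }n\ge n_0\},\qquad n_0=1,2,\dots,
\]
are closed in $\cO$, and they cover it. By Baire's theorem one of them has an interior point. Smooth pairs are dense, so this point can be taken smooth. For a consistent procedure, replace $1/n_0$ by $3/4$.
\end{proof}

Given the pair $(f_0,q_0)$, let $\varphi(x,t)$ be $t$ standardized to have mean zero and variance one under $q_0(\cdot\,|\,x)$. This function is $C^\infty$. Put $f_\theta=f_0+\theta\varphi$. For every $\beta$, the segment $\{f_\theta:0\le\theta\le1\}$ lies in some $\cH(\beta,d+1,R)$. Let $h$ be a negative power of $n$, let $\eta>0$, and set
\[
\tau=h^{\beta_0}n^{-\eta},\qquad\delta=h^\gamma n^{-\eta},\qquad\theta=\tau\delta .
\]

Choose a smooth $\psi$ supported in $(-1,1)^d$ with $\sum_{k\in\mathbb Z^d}\psi(x-k)^2=1$. Let $Z$ and $Z'$ be independent copies of the field $\sum_k\xi_k\psi(x/h-k)$, where the $\xi_k$ are independent standard normals. Let $T^\circ(x)$ be the $\Phi(Z'(x))$-quantile of $q_0(\cdot\,|\,x)$, where $\Phi$ is the standard normal distribution function. Define
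\[
\zeta(x)=Z(x)+\delta\varphi(x,T^\circ(x)),\qquad
q_\zeta(x,t)=\frac{q_0(x,t)\,e^{-\{\zeta(x)-\delta\varphi(x,t)\}^2/2}}{\int q_0(t'|x)\,e^{-\{\zeta(x)-\delta\varphi(x,t')\}^2/2}\,dt'} .
\]
Let $\bar\bbP$ be the average of $\bbP_{f_0+\tau\zeta,\,q_\zeta}$ over $\zeta$. In each component of this mixture, $t$ is inactive. Let $\bbP_\theta$ be the law of the data with regression function $f_\theta$, design density $q_0$ and noise variance $1+\tau^2$. Write $\cX=(X_{1,S},\dots,X_{n,S})$ and $T_i=X_{i,d+1}$.

\begin{lemma}\label{lem:mix}
\leavevmode
\begin{enumerate}
\item[(i)] $(f_0+\tau\zeta,q_\zeta)\to(f_0,q_0)$ in $\mathbb B$, in probability.
\item[(ii)] Under $\bar\bbP$, $\cX$ is independent of $\zeta$ and has the same law as under $\bbP_\theta$. Given $\cX$, each $T_i$ has density $q_0(\cdot\,|\,X_{i,S})$, and $\tau\zeta(X_{i,S})-\theta\varphi(X_i)$ is $N(0,\tau^2)$ and independent of $X_i$. Two groups of observations whose $S$-coordinates are at sup-distance at least $2h$ are conditionally independent.
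\item[(iii)] The laws $\bar\bbP$ and $\bbP_\theta$ can be coupled so that the expected number of differing observations is $O(n^2h^d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With probability tending to one, the $O(h^{-d})$ relevant coefficients of $Z$ and $Z'$ are bounded by $\log n$. The conditional quantile function of $q_0$ is smooth on the closed cube, and $\Phi$ has bounded derivatives. The chain rule and interpolation give $\|\zeta\|_{C^b}\lesssim h^{-b}(\log n)^{b+1}$ for each $b>0$. Hence $\|\tau\zeta\|_{C^{\beta_0}}\to0$ and $\|\delta\zeta\|_{C^\gamma}\to0$.

After cancelling $e^{-\zeta^2/2}$, we have $q_\zeta(x,t)=H(x,t,\delta\zeta(x),\delta)$ for a fixed smooth $H$ with $H(x,t,0,0)=q_0(x,t)$. Thus $q_\zeta-q_0=\delta\zeta H_1+\delta H_2$, where $H_1$ and $H_2$ are smooth functions of the same arguments. They are bounded in $C^\gamma$, and so $q_\zeta\to q_0$ in $C^\gamma$.

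(ii) The densities $q_\zeta$ and $q_0$ have the same $x$-marginal, which gives the first claim. For fixed $x$, the variable $\zeta(x)$ is distributed as $G+\delta\varphi(x,T)$, with $G\sim N(0,1)$ and $T\sim q_0(\cdot\,|\,x)$ independent. By Bayes' formula, $q_\zeta(\cdot\,|\,x)$ is the conditional density of $T$ given that this sum equals $\zeta(x)$. So, given $X_{i,S}=x$, the pair $(\zeta(x),T_i)$ is distributed as $(G+\delta\varphi(x,T),T)$. This proves the second claim. The last holds because points at distance at least $2h$ involve disjoint sets of coefficients.

(iii) Use the same $\cX$ for both laws. Call $i$ isolated if no other $X_{i',S}$ is within $2h$ of $X_{i,S}$. By (ii), the isolated observations have the same joint conditional law under $\bar\bbP$ and $\bbP_\theta$, so they can be made equal. The expected number of the others is $O(n^2h^d)$.
\end{proof}

Lemma~\ref{lem:baire} and Lemma~\ref{lem:mix}(i) together give
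\begin{equation}\label{eq:mixlower}
\liminf_n\bar\bbP(\hat I=S)\ge c_0 .
\end{equation}

We now prove Part 1. No procedure has rate $n^{-a}$ with $a>1/2$, so we may assume $\gamma<d/4$. Suppose that the posterior is selection consistent and has rate $n^{-a}$ at $(\beta,d+1)$, with $a>\kB_d$. Take
\[
h=n^{-(1+5\eta)/(d-2\gamma-2\beta_0)}.
\]
For sufficiently small $\beta_0$ and $\eta$,
\begin{equation}\label{eq:theta}
n^a\theta\to\infty,\qquad n\theta^2\to\infty,\qquad n^2h^d=n^{-\eta}\,n\theta^2 .
\end{equation}
We show that the posterior probability of $S$ is often exponentially small under $\bbP_\theta$, and then transfer this to $\bar\bbP$.

\paragraph{Step 1: Stability.} In every data set below, all responses are bounded by $\log n$ with probability tending to one. If two such data sets differ in $K$ observations, then Assumption A gives
\begin{equation}\label{eq:stable}
|\log L_n(f,\sigma)-\log L_n'(f,\sigma)|\le KB^2(B_n+\log n)^2=Kn^{o(1)}
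\end{equation}
on the support of the prior, where $L_n$ and $L_n'$ are the two likelihoods.

\paragraph{Step 2: Resampling the extra covariate.} Draw $X_1,\dots,X_n$ from the design $q_0$. Obtain $\tilde X_i$ from $X_i$ by redrawing $T_i$ independently from $q_0(\cdot\,|\,X_{i,S})$. With an independent $\xi\sim N(0,(1+\tau^2)I_n)$, put
\[
Y^{u}=f_{u\theta}(X)+\xi\quad(0\le u\le1),\qquad \tilde Y=f_\theta(\tilde X)+\xi .
\]
For a response vector $y$, let $M(y)=\int L_n^\alpha\,d\Pi$ and $M_S(y)=\int_{I=S}L_n^\alpha\,d\Pi$, both computed with the design $X$. The quantity $M_S(y)$ depends on the design only through $\cX$. Given $\cX$, the vectors $Y^1$ and $\tilde Y$ are exchangeable. Therefore, with probability at least $1/2$,
\begin{equation}\label{eq:swap}
M_S(Y^1)\le M_S(\tilde Y)\le M(\tilde Y).
\end{equation}

\paragraph{Step 3: From $\tilde Y$ to $Y^0$.} Let $\mathcal B_u=\{\|f-f_{u\theta}\|_n\le n^{-a}\}$. Given $X$, the variables $\theta\varphi(\tilde X_i)$ are independent, have mean zero and variance $\theta^2$, and are $O(\theta)$. A third order Taylor expansion of the normal density in $L_1$ shows that the conditional law of $\theta\varphi(\tilde X_i)+\xi_i$ is within $O(\theta^3)$ of $N(0,1+\tau^2+\theta^2)$ in total variation.

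Hence $\tilde Y$ can be coupled to differ in $O_P(n\theta^3)$ coordinates from a response vector that follows the model with regression function $f_0$. For that vector, the posterior mass of $\mathcal B_0$ exceeds $1/2$ with probability tending to one. Since $\theta$ is a negative power of $n$, two uses of \eqref{eq:stable} give
\[
M(\tilde Y)\le e^{o_P(n\theta^2)}\int_{\mathcal B_0}L_n^\alpha\,d\Pi,
\]
where the likelihood on the right is that of $\tilde Y$. By \eqref{eq:theta}, uniformly over $\mathcal B_0$,
\[
|\tilde Y-f(X)|^2-|Y^0-f(X)|^2=\theta^2|\varphi(\tilde X)|^2+2\theta\,\varphi(\tilde X)^T\{\xi+(f_0-f)(X)\}=n\theta^2\{1+o_P(1)\}.
\]
As $\sigma\le B$, it follows that
\begin{equation}\label{eq:step3}
\log M(\tilde Y)\le\log M(Y^0)-\alpha n\theta^2\{1/(2B^2)+o_P(1)\}.
\end{equation}

\paragraph{Step 4: From $Y^0$ to $Y^1$.} Fix an integer $N\ge2B^4$, and let $u\in\{0,1/N,\dots,1-1/N\}$. The data $(X,Y^u)$ follow the model with regression function $f_{u\theta}$. Their posterior therefore gives $\mathcal B_u$ mass at least $1/2$ with probability tending to one. As in Step 3, uniformly over $\mathcal B_u$,
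\[
|Y^{u+1/N}-f(X)|^2-|Y^u-f(X)|^2=n\theta^2\{N^{-2}+o_P(1)\}.
\]
As $\sigma\ge1/B$, we get $\log M(Y^u)\le\log M(Y^{u+1/N})+\alpha n\theta^2\{B^2/(2N^2)+o_P(1)\}$. Sum over $u$, and combine the result with \eqref{eq:swap} and \eqref{eq:step3}. Since $(X,Y^1)$ has law $\bbP_\theta$, we obtain
\[
\liminf_n\bbP_\theta\Big(\Pi_\alpha(I=S\,|\,D_n)\le e^{-\alpha n\theta^2/(5B^2)}\Big)\ge\frac12 .
\]

\paragraph{Step 5: Conclusion.} Couple $\bbP_\theta$ and $\bar\bbP$ as in Lemma~\ref{lem:mix}(iii). By \eqref{eq:theta} and \eqref{eq:stable}, the two posterior probabilities of $\{I=S\}$ differ by a factor $e^{o_P(n\theta^2)}$. Hence $\limsup_n\bar\bbP(\hat I=S)\le1/2$. This contradicts \eqref{eq:mixlower} with $c_0=3/4$. \qed

\subsection{Proof of Theorem~\ref{thm:bayes}, Part 2}\label{sec:upper}

From now on, $c$ denotes constants depending only on $d_0$, and $a\lessapprox b$ means $a\le\ell^cb$ for all large $n$. The exponent $A$ in $\lambda=\ell^A$ is chosen to exceed each of the finitely many $c$'s by at least three. We first work with the prior before it is conditioned on $\|f\|_\infty\le\lambda$. We also condition on $v$; all bounds are uniform in $v\in[1,4]$.

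Let $\|f^*\|_\infty\le R$. Let $g_{I,j}$ be the $L_2(Q)$ projection of $f^*$ on $V_{I,j}$, and put $y_{I,j}=Y-g_{I,j}(X)$. The projection acts on each cube separately. Hence \eqref{eq:kernel} gives $\|g_{I,j}\|_\infty\le LR\sqrt\nu\le\nu/2$ for large $n$. For $\rho\in L_2(Q)$ define
\[
b_{I,l}(\rho)=\sup\{\langle\rho,e\rangle_Q:\ e\in V_{I,l},\ \|e\|_2\le1\}\le\sqrt L\,\|\rho\|_Q .
\]
For $m=(I,j,l,u)$, let $E_m$ be the $n\times n$ matrix with zero diagonal and off-diagonal entries $\chi_mK_{I,l}(X_i,X_{i'})$. Put $z_m=n\,b_{I,l}(f^*-g_{I,j})^2/\sqrt{k_{I,l}}$. By \eqref{eq:index},
\begin{equation}\label{eq:uz}
uz_m=\chi_mn^2\,b_{I,l}(f^*-g_{I,j})^2\le Ln\|f^*-g_{I,j}\|_Q^2/\lambda .
\end{equation}

We use three lemmas. The first is proved in Appendix~\ref{app:conc}.

\begin{lemma}\label{lem:good}
With probability tending to one, uniformly in $\|f^*\|_\infty\le R$, $Q\in\cQ_\gamma$ and $\sigma^*\in[1,2]$, the following hold for all $m\in\cM$, with $y=y_{I,j}$.
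\begin{enumerate}
\item[(i)] $\max_i|Y_i|\lessapprox1$, and no two design points share a tiny cube.
\item[(ii)] For all $g\in V_{I,j}$, we have $\frac12\|g\|_Q^2\le\|g\|_n^2\le2\|g\|_Q^2$ and $|g(X)^Ty|^2\lessapprox k_{I,j}|g(X)|^2$.
\item[(iii)] If each of $g,g'$ is $f^*$ or one of the projections $g_{I,j}$, then $n\|f^*-g\|_n^2\le2n\|f^*-g\|_Q^2+\ell^c$ and
\[
\Big||Y-g(X)|^2-|Y-g'(X)|^2-n\big(\|f^*-g\|_Q^2-\|f^*-g'\|_Q^2\big)\Big|\le\frac n4\|g-g'\|_Q^2+\ell^c .
\]
\item[(iv)] $\sup_x\chi_m\sum_i|K_{I,l}(x,X_i)|\le1/4$, and
\[
\|E_m\|_F^2\lessapprox u^2,\qquad|E_my|^2\lessapprox u^2+uz_m/\lambda,\qquad|y^TE_my-uz_m|\le uz_m/2+\ell^cu .
\]
\end{enumerate}
\end{lemma}

We work on this event. After $w$ is integrated out, the model for $Y$ given $(m,g,v)$ is $N(g(X),vI_n+E_m)$. Let $\cL(m,g)$ be its log density at $Y$, plus $(n/2)\log(2\pi v)$. The posterior probability of $m$ is proportional to
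\[
W_m=e^{-\pen(m)}\int e^{\cL(m,g)}\,\Pi(dg\,|\,m).
\]

\begin{lemma}\label{lem:marg}
With $\Delta=(g-g_{I,j})(X)$,
\begin{equation}\label{eq:Lupper}
\cL(m,g)\le-\frac{|y_{I,j}|^2}{2v}+2uz_m-\frac{|\Delta|^2}{20}+\ell^c(k_{I,j}+u^2).
\end{equation}
Moreover,
\begin{equation}\label{eq:W}
\frac{uz_m}{100}-\frac\lambda{10}(k_{I,j}+u^2)\le\log W_m+\frac{|y_{I,j}|^2}{2v}+\pen(m)\le2uz_m+\frac\lambda{10}(k_{I,j}+u^2).
\end{equation}
\end{lemma}

\begin{proof}
Write $E=E_m$, $y=y_{I,j}$, $k=k_{I,j}$ and $\Omega=(vI_n+E)^{-1}$. By Lemma~\ref{lem:good}(iv), the operator norm of $E$ is at most $1/4$. So the eigenvalues of $\Omega$ lie in $[1/5,2]$. The identity $\Omega=I_n/v-E/v^2+E\Omega E/v^2$ gives
\[
\cL(m,g)+\frac{|y|^2}{2v}=\frac{y^TEy-(Ey)^T\Omega(Ey)}{2v^2}+\Delta^T\Omega y-\frac12\Delta^T\Omega\Delta-\frac12\log\det(I_n+E/v).
\]
Since $E$ has trace zero, the last term is $O(\|E\|_F^2)$. Since $\Omega=(I_n-\Omega E)/v$, Lemma~\ref{lem:good}(ii) gives
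\[
|\Delta^T\Omega y|\le|\Delta|\big(\ell^c\sqrt k+2|Ey|\big)\le|\Delta|^2/20+\ell^c(k+|Ey|^2).
\]
Lemma~\ref{lem:good}(iv) now yields \eqref{eq:Lupper}, and hence the upper bound in \eqref{eq:W}. If $\|g-g_{I,j}\|_\infty\le1/n$, the same estimates give $\cL(m,g)+|y|^2/(2v)\ge uz_m/100-\ell^c(k+u^2)$. This set of $g$ has prior mass $(n\nu)^{-\dim V_{I,j}}\ge e^{-\ell^ck}$, which gives the lower bound.
\end{proof}

The third lemma is the only place where the upper bounds use the smoothness of the design.

\begin{lemma}\label{lem:approx}
Let $\emptyset\ne S\subsetneq J$, $|J|\le d_0$ and $l\le l^*$. Let $e\in V_{J,l}$ and $\bar e=\bbE_Q[e\,|\,X_S]$. For large $n$ and every $\rho\in L_2(Q)$,
\[
|\langle\rho,\bar e\rangle_Q|\lesssim\|e\|_2\Big\{b_{S,l}(\rho)+\sum_{l<i\le l^*}2^{-i\gamma}b_{S,i}(\rho)+2^{-l^*\gamma}\|\rho\|_Q\Big\}.
\]
\end{lemma}

\begin{proof}
Write $x=x_S$ and $t=x_{J\setminus S}$. The conditional density $q(t|x)=q_J/q_S$ has bounded $C^\gamma$ norm. On each cube of side $2^{-i}$, let $q^{(i)}(t|x)$ be its Taylor polynomial in $x$, of degree $\lfloor\gamma\rfloor\le r$, at the center. Then $|q-q^{(i)}|\lesssim2^{-i\gamma}$.

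For $i\ge l$ put $e_i(x)=\int e(x,t)q^{(i)}(t|x)\,dt$. The degree allowed for $S$ exceeds that allowed for $J$ by at least $r$, so $e_i\in V_{S,i}$. We also have $\|e_l\|_2\lesssim\|e\|_2$ and $\|\bar e-e_i\|_2\lesssim2^{-i\gamma}\|e\|_2$. The claim follows from $\bar e=e_l+\sum_{l<i\le l^*}(e_i-e_{i-1})+(\bar e-e_{l^*})$.
\end{proof}

\paragraph{Step 1: Contraction of $g$.} Let $f^*\in\cH(\beta,s,R)$, and define $\varepsilon$ by $n\varepsilon^2=\lambda n^{s/(2\beta+s)}+P_s$. Take $I^\circ\supset I^*$ of size $s$, and $j^\circ$ with $2^{j^\circ}$ of order $n^{1/(2\beta+s)}$. For large $n$, the index $m^\circ=(I^\circ,j^\circ,j^\circ,0)$ belongs to $\cM$. Taylor's theorem gives $\|f^*-g_{I^\circ,j^\circ}\|_Q\lesssim2^{-j^\circ\beta}$. By \eqref{eq:W} and Lemma~\ref{lem:good}(iii),
\[
\log W_{m^\circ}\ge-|Y-f^*(X)|^2/(2v)-Cn\varepsilon^2 .
\]
For any $(m,g)$, the bounds \eqref{eq:uz}, \eqref{eq:Lupper} and Lemma~\ref{lem:good}(iii) give
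\[
\cL(m,g)-\pen(m)\le-\frac{|Y-f^*(X)|^2}{2v}-\frac1{20}\big\{n\|f^*-g_{I,j}\|_Q^2+|\Delta|^2+\pen(m)\big\}.
\]
Recall that $\log|\cM|\lesssim\ell$ and $n\varepsilon^2\ge\lambda$. Therefore, with posterior probability tending to one,
\begin{equation}\label{eq:contract}
n\|f^*-g_{I,j}\|_Q^2+|\Delta|^2+\pen(m)\lesssim n\varepsilon^2 .
\end{equation}
By Lemma~\ref{lem:good}(ii) and (iii), this implies $d_n(g,f^*)\lesssim\varepsilon$.

\paragraph{Step 2: Contraction of $w$.} If $u>0$ and $z_m\le\lambda u/4$, then \eqref{eq:W} gives $W_m\le e^{-\lambda}W_{(I,j,l,0)}$. Such indices have total posterior mass $o(1)$. For all other indices satisfying \eqref{eq:contract},
\[
\tau_m^2=\nu u\sqrt{k_{I,l}}/n\le4\nu\,b_{I,l}(f^*-g_{I,j})^2/\lambda\lesssim\varepsilon^2 .
\]

Let $\Gamma$ be the prior covariance function of $w$, and let $\Gamma_n=\tau_m^2I_n+E_m$ be its matrix at the design points. Given $(m,g,v)$ and the data, $w$ is Gaussian. Its covariance is dominated by $\Gamma$, and its mean is $\mu=\sum_ia_i\Gamma(\cdot,X_i)$, where $a=\Omega(Y-g(X))$.

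The matrix $\Gamma_n$ has norm at most one. The covariance operator of $w$ on $L_2([0,1]^I)$ has norm at most $\chi_m+\tau_m^2n^{-3}\le1/n$. The squared norm of $\mu$ in the reproducing kernel Hilbert space of $\Gamma$ is $a^T\Gamma_na$. Hence $n\|\mu\|_n^2$ and $n\|\mu\|_2^2$ are both at most $a^T\Gamma_na$. Since $\Omega$ and $\Gamma_n$ commute,
\[
a^T\Gamma_na\lesssim y_{I,j}^T\Gamma_ny_{I,j}+|\Delta|^2\lessapprox n\tau_m^2+uz_m+u^2+|\Delta|^2\lesssim n\varepsilon^2 .
\]
Lemma~\ref{lem:good}(i) and the first bound in (iv) also give $\|\mu\|_\infty\le\max_i|a_i|\le2\max_i|Y_i-g(X_i)|\lessapprox1$.

The process $w$ involves $e^{O(\ell)}$ standard normal coefficients. Under the prior, they are all bounded by $\ell$ with probability tending to one, and then $\|w\|_\infty\lessapprox\tau_m$. By Anderson's inequality, the same bound holds for $w-\mu$ under the posterior.

Thus, with posterior probability tending to one, $d_n(f,f^*)\lessapprox\varepsilon$ and $\|f\|_\infty\le\lambda$. In particular, conditioning the prior on $\|f\|_\infty\le\lambda$ changes the posterior by $o(1)$ in total variation. This proves the stated rate.

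\paragraph{Step 3: Models that omit an active covariate.} Now fix a H\"older function $f^*$, and put $S=I^*$ and $d=|S|$. For each $i\in S$, the function $f^*$ is at a positive $\|\cdot\|_2$-distance from the functions that do not depend on $x_i$. By Assumption D, $\|f-f^*\|_Q$ is therefore bounded below on $\{I\not\supset S\}$. By Step 2, this event has posterior mass $o(1)$.

\medskip
It remains to treat indices $m=(J,j,l,u)$ with $J\supsetneq S$, in which case $d<d_0$. For each such $m$ we find an index $m'$ of the true model with $W_m\le e^{-\lambda}W_{m'}$. This suffices, because $|\cM|e^{-\lambda}\to0$.

\paragraph{Step 4: The gain available to the true model.} Put $\rho=f^*-g_{S,j}$, $\Lambda=\lambda^d$ and $k_i=2^{id}$. Let $l^*$ be the largest $i$ with $k_i\le n^2$. For $j\le i\le l^*$, let $b_i=b_{S,i}(\rho)$ and $z_i=nb_i^2/\sqrt{k_i}$. Note that $b_j=0$ and $b_i\lesssim1$. Define
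\[
G=\max\big\{u'z_i/100-1.1\lambda u'^2:\ (S,j,i,u')\in\cM\big\}\ge0,
\]
and let $m'$ attain the maximum. By \eqref{eq:W},
\begin{equation}\label{eq:Wtrue}
\log W_{m'}\ge-|y_{S,j}|^2/(2v)+G-2.1\lambda k_j-P_d .
\end{equation}

We claim that for each $i$ at least one of the following holds:
\begin{equation}\label{eq:dich}
\text{(a)}\ \ z_i^2\lesssim\Lambda(G+\Lambda),\qquad\qquad\text{(b)}\ \ nb_i^2\lesssim\Lambda G .
\end{equation}
The constraint \eqref{eq:index} reads $u'\le U_i:=n\sqrt{k_i}/\{\Lambda(n+k_i)\}$. Let $u'$ be the integer part of $\min\{U_i,z_i/(220\Lambda)\}$. Then $G\ge u'z_i/200$. If $k_i>n$, then $U_i\gtrsim z_i/\Lambda$, because $b_i\lesssim1$. In that case, or whenever the second entry attains the minimum, $u'+1\gtrsim z_i/\Lambda$. This gives $z_i^2\lesssim\Lambda(G+z_i)$, and hence (a). Otherwise $k_i\le n$, and the minimum is $U_i\ge\sqrt{k_i}/(2\Lambda)$, which is at least one by the choice of $j_0$. Then $u'\ge U_i/2$, which gives (b).

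Put $\cR=\sum_{j<i\le l^*}2^{-i\gamma}b_i+2^{-l^*\gamma}$. We deduce from \eqref{eq:dich} that
\begin{equation}\label{eq:R}
n\cR^2\lesssim\ell^2\big(G/\lambda+\Lambda^2n^{1-2\kappa_d}\big).
\end{equation}
There are $O(\ell)$ terms in $\cR$. In case (b), $n2^{-2i\gamma}b_i^2\lesssim2^{-2j_0\gamma}\Lambda G\le G/\lambda$. In case (a),
\[
n2^{-2i\gamma}b_i^2=z_ik_i^{1/2-2\gamma/d}\le z_i^2/\Lambda^2+\Lambda^2k_i^{1-4\gamma/d}\lesssim G/\lambda+1+\Lambda^2k_i^{1-4\gamma/d},
\]
and the left side is also $\lesssim nk_i^{-2\gamma/d}$. For all $k\ge1$,
\[
\min\big(k^{1-4\gamma/d},\,nk^{-2\gamma/d}\big)\le n^{1-2\kB_d}.
\]
Indeed, if $\gamma\ge d/4$, the first entry is at most one. If $\gamma<d/4$, the minimum is largest at $k=n^{d/(d-2\gamma)}$, where the two entries agree. Finally, $n2^{-2l^*\gamma}\lesssim n^{1-4\gamma/d}\le n^{1-2\kB_d}$. This proves \eqref{eq:R}.

\paragraph{Step 5: The gain of the larger model.} Let $D=\|g_{J,j}-g_{S,j}\|_Q$, and let $g^\circ$ be the Lebesgue average of $g_{J,j}$ over $x_{J\setminus S}$. Then $g^\circ\in V_{S,j}\cap V_{J,j}$ and $\|g_{J,j}-g^\circ\|_2\le\sqrt L\,D$. The function $\rho$ depends only on $x_S$ and is $Q$-orthogonal to $V_{S,j}$. Hence Lemma~\ref{lem:approx} gives
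\[
|\langle\rho,g_{J,j}-g_{S,j}\rangle_Q|=|\langle\rho,g_{J,j}-g^\circ\rangle_Q|\lesssim D\cR .
\]
By Lemma~\ref{lem:good}(iii), it follows that
\begin{equation}\label{eq:rss}
|y_{J,j}|^2-|y_{S,j}|^2\ge nD^2/2-Cn\cR^2-\ell^c .
\end{equation}

Lemma~\ref{lem:approx} also gives $b_{J,l}(f^*-g_{J,j})\lesssim b_l+\cR+D$. Therefore
\[
uz_m\lesssim\chi_mn^2b_l^2+n(\cR^2+D^2)/\lambda .
\]
Apply \eqref{eq:dich} with $i=l$. In case (b), the bound $\chi_mn\le1/(\lambda\Lambda)$ gives $\chi_mn^2b_l^2\lesssim G/\lambda$. In case (a), the bound $k_{J,l}\ge2^{j_0}k_l$ gives
\[
\chi_mn^2b_l^2\le2^{-j_0/2}uz_l\lesssim u\,(G/\lambda+1)^{1/2}.
\]
In both cases,
\begin{equation}\label{eq:gainJ}
2uz_m\le\lambda u^2/2+C\big(G+n\cR^2+nD^2\big)/\lambda+C .
\end{equation}

Combining \eqref{eq:W}, \eqref{eq:Wtrue}, \eqref{eq:rss} and \eqref{eq:gainJ}, we find that for large $n$,
\[
\log\frac{W_m}{W_{m'}}\le-\frac G2+Cn\cR^2+\ell^c-\lambda\,(0.9\,k_{J,j}-2.1\,k_j)-(P_{|J|}-P_d).
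\]
Here $k_{J,j}\ge3k_j$. Since $\kappa$ is nonincreasing, $P_{|J|}-P_d\ge\lambda^{2d_0}n^{1-2\kappa_d}$. Since $\Lambda^2\le\lambda^{2d_0-2}$, the bound \eqref{eq:R} gives $Cn\cR^2\le G/2+\lambda^{2d_0-1}n^{1-2\kappa_d}$. The right side is therefore at most $-\lambda$, as required. \qed

\subsection{Proof of Theorem~\ref{thm:classical}}

\paragraph{Part 1 on the lower bound:} Suppose that the conclusion fails. Then Lemma~\ref{lem:baire} applies, and \eqref{eq:mixlower} holds with some $c_0>0$. In the construction of \S\ref{sec:lower}, take $h=n^{-1/(2\beta_0+d)}$. Then $\theta=n^{-(\beta_0+\gamma)/(2\beta_0+d)-2\eta}$. For small $\eta$ we have $n^a\theta\to\infty$ and, because $\gamma<d/2$, also $n\theta^2\to\infty$.

Let $\mathsf R_f=L_n(f,1)/L_n(f_0,1)$. We show that, under $\bar\bbP$,
\begin{equation}\label{eq:numden}
\int_{I=S}\mathsf R_f^\alpha\,d\Pi=O_P(1)\qquad\text{and}\qquad\int\mathsf R_f^\alpha\,d\Pi\to\infty\ \text{ in probability}.
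\end{equation}
This implies $\bar\bbP(\hat I=S)\to0$, which contradicts \eqref{eq:mixlower}.

\emph{The numerator.} Let $N=\max_i|\{i':\|X_{i,S}-X_{i',S}\|_\infty<2h\}|$. Since $nh^d$ is a positive power of $n$, Bernstein's inequality gives $N\lesssim nh^d$ with probability tending to one. Then $N\tau^2\lesssim n^{-2\eta}$, and we condition on such an $\cX$.

By greedy coloring, the variables $\zeta(X_{i,S})$ can be split into $N$ groups, each consisting of independent variables. For large $n$, each variable satisfies $\bbE e^{s\zeta(x)}\le e^{s^2}$ for all real $s$. Put $W=Y-f_0(X)$, so that $W_i=\tau\zeta(X_{i,S})+\epsilon_i$. H\"older's inequality over the groups gives
\[
\bbE\big[e^{g^TW}\,\big|\,\cX\big]\le\exp\{(1+2N\tau^2)|g|^2/2\},\qquad g\in\mathbb R^n .
\]
We have $\log\mathsf R_f=g^TW-|g|^2/2$ with $g=(f-f_0)(X)$. Hence, for every function $f$ of $x_S$,
\begin{equation}\label{eq:moment}
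\bbE[\mathsf R_f^{b}\,|\,\cX]\le1\qquad\text{whenever }0<b\le b_n:=1/(1+n^{-\eta}).
\end{equation}
If $\alpha<1$, the first half of \eqref{eq:numden} follows by Fubini's theorem.

If $\alpha=1$, let $\mathcal F_i$ be the sieve for $E=2^i$, where $0\le i\le i^*$ and $n^2\le2^{i^*}<2n^2$. Partition the layer $\mathcal F_i\setminus\bigcup_{i'<i}\mathcal F_{i'}$ into at most $e^{c_n2^i}$ cells $\mathcal C$ of sup-norm diameter at most $2n^{-2}$. Choose $f_{\mathcal C}\in\mathcal C$, and put $\pi_{\mathcal C}=\Pi(I=S,f\in\mathcal C)$.

With probability tending to one, $|W|^2\le4n$. Then $\mathsf R_f\le e^{2n}$ for all $f$. If moreover $f\in\mathcal C$ and $\mathsf R_f>1$, then $|Y-f(X)|\le2\sqrt n$, so that $\mathsf R_f\le2\mathsf R_{f_{\mathcal C}}$. Consequently,
\[
\int_{I=S}\mathsf R_f\,d\Pi\le1+e^{2n-n^2}+2\sum_{\mathcal C}\pi_{\mathcal C}\mathsf R_{f_{\mathcal C}} .
\]
By \eqref{eq:moment}, the conditional moment of order $b_n$ of the last sum is at most $\sum_{\mathcal C}\pi_{\mathcal C}^{b_n}$. For $i\ge1$, layer $i$ has prior mass at most $\exp(-2^{i-1})$. H\"older's inequality within each layer gives
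\[
\sum_{\mathcal C}\pi_{\mathcal C}^{b_n}\le e^{(1-b_n)c_n}+\sum_{i\ge1}\exp\big\{-b_n2^{i-1}+(1-b_n)c_n2^i\big\}=O(1),
\]
because $(1-b_n)c_n\to0$. This again proves the first half of \eqref{eq:numden}.

\emph{The denominator.} Put $V=Y-f_\theta(X)$. For $f=f_\theta+e$,
\[
\log\mathsf R_f=\theta^2|\varphi(X)|^2/2+V^T(\theta\varphi+e)(X)-|e(X)|^2/2 .
\]
Average this over the prior conditioned on $\{\|e\|_2\le n^{-a}\}$. By Lemma~\ref{lem:mix}(i), the first term is $n\theta^2\{1/2+o_P(1)\}$. By Markov's inequality, the average of the last term is $O_P(n^{1-2a})$.

The average of the middle term is $V^T\bar g(X)$, for a nonrandom function $\bar g$ with $\|\bar g\|_2\lesssim\theta$. By Lemma~\ref{lem:mix}(ii), given $\cX$ it has mean zero and variance at most $(1+N\tau^2)\,\bbE[|\bar g(X)|^2\,|\,\cX]$. It is therefore $O_P(\theta\sqrt n)$. Jensen's inequality and Assumption B1 now give
\[
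\log\int\mathsf R_f^\alpha\,d\Pi\ge-n^{1-2a}+\alpha n\theta^2\{1/2+o_P(1)\}\to\infty .
\]

\paragraph{Part 2 on attainment:} For large $n$, the normalizing constant $\sum_me^{-\pen(m)}$ lies between $\exp(-n^{o(1)})$ and $1$. For the lower bound, consider the index with $I=\{1\}$ and $j=j_0$.

To verify Assumption B1, use the index $m^\circ$ of Step 1 in \S\ref{sec:upper}, with $s=d+1$ and $\beta$ so large that $\beta/(2\beta+s)>a$. The sup-norm ball of radius $1/n$ around the projection of $f_0+\theta\varphi$ lies in the required neighborhood. Its prior mass is at least $\exp\{-\ell^C(n^{s/(2\beta+s)}+n^{1-2\kC_d})\}$, which is enough when $a<\kC_d$.

To verify Assumption B2, note that the indices with $\pen(m)>E+n^{o(1)}$ have prior mass at most $e^{-E}$, for a suitable $n^{o(1)}$ term. The remaining indices with $I=[d]$ are supported in one sup-norm ball of radius $\nu$ and dimension at most $E+n^{o(1)}$. The entropy of this ball is at most $n^{o(1)}E$.

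The $\alpha$-posterior is the regular posterior with noise variance $v=1/\alpha$. Here $E_m=0$ and $w=0$. Lemma~\ref{lem:marg} and Steps 1, 3 and 5 of \S\ref{sec:upper} therefore apply, with constants depending on $\alpha$. Only Step 4 must be replaced. Let $l^*$ be the largest $i$ with $k_i\le n/\lambda$, and put
\[
G=\max_{j\le i\le l^*}\Big\{\frac{|y_{S,j}|^2-|y_{S,i}|^2}{2v}-1.1\lambda(k_i-k_j)\Big\}\ge0 .
\]
For a maximizing $i$, the index $m'=(S,i,i,0)$ satisfies \eqref{eq:Wtrue}. We have $b_i\le\sqrt L\,\|g_{S,i}-g_{S,j}\|_Q$. Pythagoras' theorem and Lemma~\ref{lem:good}(iii) then give $nb_i^2\lesssim G+\lambda k_i$. Since $k_i^{1-2\gamma/d}\le n^{1-2\kC_d}$ and $n2^{-2l^*\gamma}\lesssim\lambda(n/\lambda)^{1-2\gamma/d}$, we obtain \eqref{eq:R} with $\kappa=\kC$. Step 5 completes the proof, with \eqref{eq:gainJ} now trivial. \qed

\subsection{Proof of Theorem~\ref{thm:all}}

\paragraph{Part 1 on the lower bound:} We may assume $\gamma<d/4$ and $a>2\gamma/d$. In \S\ref{sec:lower}, take $h=n^{-(2+\eta)/d}$, with $\beta_0$ and $\eta$ so small that $n^a\theta\to\infty$. By Lemma~\ref{lem:mix}(iii), the total variation distance between $\bar\bbP$ and $\bbP_\theta$ tends to zero. Hence \eqref{eq:mixlower} gives $\bbP_\theta(\hat I=S)\ge3/4-o(1)$. Under $q_0$, the function $\varphi$ has norm one and is orthogonal to all functions of $x_S$. So $\|\hat f-f_\theta\|_Q\ge\theta$ on the event $\{\hat I=S\}$, and the procedure does not have rate $n^{-a}$.

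\paragraph{Part 2 on attainment:} Splitting the sample affects only constants, so suppose that we have two independent samples of size $n$.

\emph{The procedure.} From the first sample, draw $(J,j,\hat g)$ from the regular one-scale posterior, with all $P_s$ replaced by zero. On the second sample, put $y_i=Y_i-\hat g(X_i)$. For nonempty $I\subset J$ and $l\ge j$ with $k_{I,l}\le n^2$, let
\[
\hat b_{I,l}^2=\frac2{n^2}\Big|\sum_{i\ne i'}y_iy_{i'}K_{I,l}(X_i,X_{i'})\Big|+\frac{\lambda\sqrt{k_{I,l}}}n .
\]
For $S\subset J$, let $\hat g_S$ be the Lebesgue average of $\hat g$ over $x_{J\setminus S}$. For nonempty $S$, let $l^*$ be the largest $l$ with $k_{S,l}\le n^2$, and define the threshold
\[
H_S=\lambda\Big\{\hat b_{J,j}+\hat b_{S,j}+\sum_{j<l\le l^*}2^{-l\gamma}\hat b_{S,l}+2^{-l^*\gamma}\Big\}.
\]
For $1\le d\le|J|$, let $S_d$ minimize $\|\hat g-\hat g_S\|_2$ over the subsets of $J$ of size $d$. Let $\hat I$ be the first $S_d$ with $\|\hat g-\hat g_{S_d}\|_2\le H_{S_d}$, and put $\hat f=\hat g_{\hat I}$. The set $S_{|J|}=J$ always qualifies.

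\emph{The rate.} Let $f^*\in\cH(\beta,s,R)$ and $\varepsilon^2=\lambda n^{-2\beta/(2\beta+s)}$. All statements below hold with probability tending to one, uniformly over the class. Step 1 of \S\ref{sec:upper} gives $d_n(\hat g,f^*)\lesssim\varepsilon$ on the first sample, and $\lambda k_{J,j}\lesssim n\varepsilon^2$. On the second sample, $\|\hat g-f^*\|_n\le\ell\varepsilon$ by Markov's inequality.

Put $\rho=f^*-\hat g$. Applying Lemma~\ref{lem:U} of the appendix, conditionally on the first sample, gives
\begin{equation}\label{eq:bhat}
b_{I,l}(\rho)^2\le\hat b_{I,l}^2\lesssim\varepsilon^2+\lambda\sqrt{k_{I,l}}/n .
\end{equation}
For $1\le k\le n^2$ we have $k^{1/4-\gamma/d}n^{-1/2}\le n^{-\kF_d}$. It follows that
\begin{equation}\label{eq:H}
H_S\lesssim\lambda^2\big(\varepsilon+n^{-\kF_{|S|}}\big).
\end{equation}
If $|\hat I|<s$, then $\|\hat g-\hat f\|_2\le H_{\hat I}\lesssim\lambda^2(\varepsilon+n^{-\kF_{s-1}})$. If $|\hat I|\ge s$, then some subset of $J$ of that size contains $I^*\cap J$. In that case
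\[
\|\hat g-\hat f\|_2\le\|\hat g-\hat g_{I^*\cap J}\|_2\le\|\hat g-f^*\|_2\lesssim\varepsilon .
\]
Since $\hat g-\hat f\in V_{J,j}$, Lemma~\ref{lem:good}(ii) transfers these bounds to the empirical norms of both samples. This proves the rate.

\emph{Consistency.} Fix a H\"older function $f^*$, and let $S=I^*$. As in Step 3 of \S\ref{sec:upper}, $J\supset S$, and $\|\hat g-\hat g_{S'}\|_2$ is bounded away from zero for all $S'\not\supset S$. On the other hand, $\|\hat g-\hat g_S\|_2\to0$, and all thresholds tend to zero by \eqref{eq:H}. Hence no set smaller than $S$ qualifies, and $S_{|S|}=S$. It remains to show that $S$ qualifies when $S\ne J$.

Put $e=\hat g-\hat g_S\in V_{J,j}$ and $\bar e=\bbE_Q[e\,|\,X_S]$. The function $e$ is Lebesgue-orthogonal to all functions of $x_S$, and $\rho+e-\bar e$ is a function of $x_S$. Therefore
\[
\|e\|_2^2\le L\|e-\bar e\|_Q^2=-L\langle\rho,e-\bar e\rangle_Q\le L\|e\|_2\,b_{J,j}(\rho)+L|\langle\rho,\bar e\rangle_Q| .
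\]
Lemma~\ref{lem:approx} and \eqref{eq:bhat} now give $\|e\|_2\le H_S$ for large $n$. \qed

\subsection{Proof of Corollary~\ref{cor:gp}}

We use two facts from \cite[\S5.1]{vdVvZ09} about the rescaled process $W$ on $[0,1]^s$.

First, for $w_0\in C^\beta$ we have $\bbP(\|W-w_0\|_\infty\le\varepsilon_n)\ge e^{-n\varepsilon_n^2}$ for large $n$, where $\varepsilon_n$ is $n^{-\beta/(2\beta+s)}$ times a power of $\log n$. The function $w_0$ enters this bound only through Lemma 4.3 of that paper. At each large scale $\mathsf a$, that lemma gives an approximation to $w_0$ with uniform error $O(\mathsf a^{-\beta})$ and squared reproducing kernel norm $O(\mathsf a^s)$. Applying it to $f_0$ and $\varphi$ separately makes the bound uniform along the segment $f_0+\theta\varphi$. Since $\pi_{[d+1]}\ge e^{-O(\ell)}$ and $\beta$ is arbitrary, Assumption B1 holds for every $a<1/2$.

Second, let $\varepsilon$ be small, $t$ large and $M^2\ge Ct^s\log^{s+1}(t/\varepsilon)$. Then there is a set $\mathcal F$ with
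\[
\bbP(W\notin\mathcal F)\le Ct^Ce^{-t^s/C}+e^{-M^2/8},\qquad\log N(3\varepsilon,\mathcal F,\|\cdot\|_\infty)\le Ct^s\log^{s+1}(Mt/\varepsilon).
\]
Take $s=d$, $M=n^2$, $\varepsilon=n^{-2}/3$, and $t^d$ equal to a large multiple of $E+\log n$. This gives Assumption B2 with $c_n=O(\log^{d+2}n)$.

Finally, $\gamma<d/2$ implies $(\beta_0+\gamma)/(2\beta_0+d)<1/2$ for every $\beta_0$. Part 1 of Theorem~\ref{thm:classical} applies. \qed

\appendix
\section{Some concentration bounds for piecewise polynomial kernels}\label{app:conc}

Replace each $\epsilon_i$ by $\epsilon_i\ind\{|\epsilon_i|\le\ell\}$. The errors remain centered, and the data are unchanged with probability tending to one. We apply every deviation inequality with failure probability $O(e^{-\ell^2})$, so that union bounds over $e^{O(\ell)}$ events are allowed.

Besides Bernstein's inequality, we use the following weak form of the inequality of Gin\'e, Lata{\l}a and Zinn \cite{GLZ00}; see also \cite[Theorem 3.4.8]{GN16}. Let $Z_1,\dots,Z_n$ be i.i.d., and let $H$ be bounded and symmetric with $\bbE H(z,Z_1)=0$ for all $z$. There is a universal $C$ such that, for $x\ge1$, with probability at least $1-Ce^{-x}$,
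\begin{equation}\label{eq:glz}
\Big|\sum_{i\ne i'}H(Z_i,Z_{i'})\Big|\le Cx^2\Big\{n\big(\bbE H(Z_1,Z_2)^2\big)^{1/2}+\big(n\sup_z\bbE H(z,Z_1)^2\big)^{1/2}+\|H\|_\infty\Big\}.
\end{equation}

\begin{lemma}\label{lem:U}
Let $\rho$ be a fixed function with $\|\rho\|_\infty\le2\nu$, and put $y_i=\rho(X_i)+\sigma^*\epsilon_i$. Write $K=K_{I,l}$, $k=k_{I,l}\le n^2$ and $b=b_{I,l}(\rho)$. With probability $1-O(e^{-\ell^2})$,
\[
\Big|\frac1{n^2}\sum_{i\ne i'}y_iy_{i'}K(X_i,X_{i'})-b^2\Big|\le\frac{b^2}2+\frac{\ell^c\sqrt k}n .
\]
\end{lemma}

\begin{proof}
Let $\bar\rho(x)=\bbE[K(x,X_1)y_1]=\sum_a\langle\rho,\psi_a\rangle_Q\,\psi_a(x)$. Each cube has $Q$-measure at most $L/k$. By \eqref{eq:kernel},
\begin{equation}\label{eq:rhobar}
\|\bar\rho\|_2=b,\qquad\|\bar\rho\|_\infty\lessapprox1,\qquad\sup_x\bbE K(x,X_1)^2\lessapprox k .
\end{equation}
Hoeffding's decomposition writes the double sum as
\[
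n(n-1)b^2+2(n-1)\sum_i\{y_i\bar\rho(X_i)-b^2\}+U,
\]
where $U$ is a degenerate $U$-statistic. By Bernstein's inequality, the middle term is at most $\ell^cn(b\sqrt n+1)\le n^2b^2/4+\ell^cn$ in absolute value. By \eqref{eq:glz}, $|U|\lessapprox n\sqrt k+\sqrt{nk}+k\le3n\sqrt k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
(i) The first claim follows from the truncation. Two design points can share a tiny cube only if they are within $1/(pn^3)$ of each other in some coordinate. The probability that this happens for some pair is $O(1/n)$.

(ii) Let $k=k_{I,j}$. Take an $L_2(Q)$-orthonormal basis of $V_{I,j}$ in which each element $e$ is supported on one cube. By \eqref{eq:kernel}, $\|e\|_\infty^2\lessapprox k$. The empirical Gram matrix is block diagonal, with blocks of size at most $\nu$. By Bernstein's inequality, its entries differ from those of the identity by $\lessapprox\sqrt{k/n}\le\lambda^{-1/2}$. This gives the equivalence of the norms.

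Each sum $\sum_ie(X_i)y_i$ is centered, because $g_{I,j}$ is a projection. By Bernstein's inequality it is $\lessapprox\sqrt n$ in absolute value. The Cauchy--Schwarz inequality then gives $|g(X)^Ty|^2\lessapprox kn\|g\|_Q^2\le2k|g(X)|^2$.

(iii) The variables $(f^*-g)(X_i)^2$ are $\lessapprox1$ and have variance $\lessapprox\|f^*-g\|_Q^2$. The variables $(Y_i-g(X_i))^2-(Y_i-g'(X_i))^2$ are $\lessapprox1$ in absolute value and have variance $\lessapprox\|g-g'\|_Q^2$. Both claims follow from Bernstein's inequality.

(iv) Write $k=k_{I,l}$, $K=K_{I,l}$ and $\chi=\chi_m$. Use the notation of Lemma~\ref{lem:U} with $\rho=f^*-g_{I,j}$. Every cube contains $\lessapprox1+n/k$ design points. Hence $\chi\sum_i|K(x,X_i)|\lessapprox\chi(n+k)\le1/\lambda$, which gives the first bound.

The number of points that fall in an already occupied cube is stochastically dominated by a binomial variable with parameters $n$ and $\min(1,Ln/k)$. So the number of points that share their cube is $\lessapprox\min(n,n^2/k)$. The number of pairs in a common cube is then $\lessapprox n^2/k$. It follows that $\|E_m\|_F^2\lessapprox\chi^2n^2k=u^2$.

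Conditionally on $X_i$, Bernstein's inequality and \eqref{eq:rhobar} give
\[
\Big|\sum_{i'\ne i}K(X_i,X_{i'})y_{i'}\Big|^2\lessapprox n^2\bar\rho(X_i)^2+nk+k^2 .
\]
The left side vanishes unless $X_i$ shares its cube. Another use of Bernstein's inequality gives $\sum_i\bar\rho(X_i)^2\lessapprox nb^2+1$. Therefore
\[
|E_my|^2\lessapprox\chi^2\big\{n^3b^2+n^2+\min(n,n^2/k)(nk+k^2)\big\}\lesssim uz_m/\lambda+u^2 .
\]
The last bound in (iv) is Lemma~\ref{lem:U} multiplied by $\chi n^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ12}
S.~Ba and V.~R. Joseph.
Composite Gaussian process models for emulating expensive functions.
{\em Ann. Appl. Stat.}, 6:1838--1860, 2012.

\bibitem{BPY19}
A.~Bhattacharya, D.~Pati, and Y.~Yang.
Bayesian fractional posteriors.
{\em Ann. Statist.}, 47:39--66, 2019.

\bibitem{Cai26}
J.~Cai.
Sparsity by default: The theory and practice of ARD in Gaussian process regression for variable selection.
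arXiv:2609.33550, 2026.

\bibitem{CD12}
L.~Comminges and A.~S. Dalalyan.
Tight conditions for consistency of variable selection in the context of high dimensionality.
{\em Ann. Statist.}, 40:2667--2696, 2012.

\bibitem{DNZMR17}
C.~Dimitrakakis, B.~Nelson, Z.~Zhang, A.~Mitrokotsa, and B.~Rubinstein.
Differential privacy for Bayesian inference through posterior sampling.
{\em J. Mach. Learn. Res.}, 18, 2017.

\bibitem{Fre65}
D.~A. Freedman.
On the asymptotic behavior of Bayes estimates in the discrete case II.
{\em Ann. Math. Statist.}, 36:454--456, 1965.

\bibitem{GGV00}
S.~Ghosal, J.~K. Ghosh, and A.~W. van~der Vaart.
Convergence rates of posterior distributions.
{\em Ann. Statist.}, 28:500--531, 2000.

\bibitem{GLV08}
S.~Ghosal, J.~Lember, and A.~W. van~der Vaart.
Nonparametric Bayesian model selection and averaging.
{\em Electron. J. Statist.}, 2:63--89, 2008.

\bibitem{GLZ00}
E.~Gin\'e, R.~Lata{\l}a, and J.~Zinn.
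Exponential and moment inequalities for $U$-statistics.
In {\em High Dimensional Probability II}, pages 13--38. Birkh\"auser, 2000.

\bibitem{GN16}
E.~Gin\'e and R.~Nickl.
{\em Mathematical Foundations of Infinite-Dimensional Statistical Models}.
Cambridge University Press, 2016.

\bibitem{JT21}
S.~Jiang and S.~T. Tokdar.
Variable selection consistency of Gaussian process regression.
{\em Ann. Statist.}, 49:2491--2505, 2021.

\bibitem{LP08}
H.~Leeb and B.~M. P\"otscher.
Sparse estimators and the oracle property, or the return of Hodges' estimator.
{\em J. Econometrics}, 142:201--211, 2008.

\bibitem{LKSS24}
A.~R. Lundborg, I.~Kim, R.~D. Shah, and R.~J. Samworth.
The projected covariance measure for assumption-lean variable significance testing.
{\em Ann. Statist.}, 52, 2024.

\bibitem{NBW21}
M.~Neykov, S.~Balakrishnan, and L.~Wasserman.
Minimax optimal conditional independence testing.
{\em Ann. Statist.}, 49:2151--2177, 2021.

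\bibitem{RBGK14}
Y.~Ritov, P.~J. Bickel, A.~C. Gamst, and B.~J.~K. Kleijn.
The Bayesian analysis of complex, high-dimensional models: Can it be CODA?
{\em Statist. Sci.}, 29:619--639, 2014.

\bibitem{RR97}
J.~M. Robins and Y.~Ritov.
Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models.
{\em Stat. Med.}, 16:285--319, 1997.

\bibitem{RTLV09}
J.~M. Robins, E.~Tchetgen~Tchetgen, L.~Li, and A.~W. van~der Vaart.
Semiparametric minimax rates.
{\em Electron. J. Statist.}, 3:1305--1321, 2009.

\bibitem{RvdV06}
J.~M. Robins and A.~W. van~der Vaart.
Adaptive nonparametric confidence sets.
{\em Ann. Statist.}, 34:229--253, 2006.

\bibitem{SP20}
R.~D. Shah and J.~Peters.
The hardness of conditional independence testing and the generalised covariance measure.
{\em Ann. Statist.}, 48:1514--1538, 2020.

\bibitem{Stone82}
C.~J. Stone.
Optimal global rates of convergence for nonparametric regression.
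{\em Ann. Statist.}, 10:1040--1053, 1982.

\bibitem{Suth26}
D.~J. Sutherland.
Conditional independence is not (quite) pointwise testable.
arXiv:2609.24221, 2026.

\bibitem{vdVvZ09}
A.~W. van~der Vaart and J.~H. van Zanten.
Adaptive Bayesian estimation using a Gaussian random field with inverse Gamma bandwidth.
{\em Ann. Statist.}, 37:2655--2675, 2009.

\bibitem{Wal04}
S.~Walker.
New approaches to Bayesian consistency.
{\em Ann. Statist.}, 32:2028--2043, 2004.

\bibitem{Yang05}
Yuhong Yang.
Can the strengths of AIC and BIC be shared? A conflict between model identification and regression estimation.
{\em Biometrika}, 92:937--950, 2005.

\bibitem{YP17}
Yun Yang and D.~Pati.
Bayesian model selection consistency and oracle inequality with intractable marginal likelihood.
arXiv:1701.00311, 2017.

\bibitem{YT15}
Yun Yang and S.~T. Tokdar.
Minimax-optimal nonparametric regression in high dimensions.
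{\em Ann. Statist.}, 43:652--674, 2015.

\end{thebibliography}
\end{document}
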